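\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{previewcoarse}{Theorem \ref{thm:coarse}}
\newtheorem*{previewed}{Theorem \ref{thm:ed}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dec}{dec}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Functions Versus Sets: Short Proofs]{Functions Versus Sets In The Coarse And Effective Dense Degrees: Short Proofs}
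\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every function has the Turing degree of a set. Astor, Hirschfeldt and Jockusch asked whether this remains true for reducibilities that tolerate faults on a set of density $0$. Gerdes proved that it does for coarse reducibility, by way of a single pair of functionals, while no $3$-generic function has the non-uniform effective dense degree of a set. We give short, self-contained proofs of both halves of this result. For the negative half, one application of the Baire category theorem and one explicitly defined description replace an iterated forcing construction. For the positive half, we encode a function by counting and store the counts as densities. The negative argument also applies to generic and dense reducibility.
\end{abstract}

\maketitle

\section{Introduction}

Jockusch and Schupp \cite{JS} began the systematic computability theoretic study of algorithms that need only succeed on a set of density $1$. Allowing the oracle to be faulty as well leads to reducibilities. In coarse reducibility \cite{DI,HJKS} the faults are wrong answers, and in effective dense reducibility \cite{AHJ} they are explicit refusals to answer.

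Replacing a function by its graph does not respect density, so it is not clear that functions and sets have the same degrees under these reducibilities. Astor, Hirschfeldt and Jockusch \cite[\S7]{AHJ} asked whether they do. The main result of Gerdes \cite{G} is the answer, which consists of the following two theorems.

\begin{previewcoarse}[Gerdes]
There are computable functionals $\Gamma\colon\baire\to\cantor$ and $\widehat\Gamma\colon\cantor\to\baire$ such that, for every $f\in\baire$, we have $\widehat\Gamma(\Gamma(f))=f$, the functional $\Gamma$ witnesses $\Gamma(f)\leq_{uc}f$, and $\widehat\Gamma$ witnesses $f\leq_{uc}\Gamma(f)$.
\end{previewcoarse}

As in \cite{G}, $\Gamma$ is total and $\widehat\Gamma$ is partial. This is unavoidable, since a total functional on $\cantor$ has compact range.

\begin{previewed}[Gerdes]
No $3$-generic $f\in\baire$ satisfies $f\equiv_{ned}X$ for a set $X$.
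\end{previewed}

We prove both theorems at full strength. The only earlier proofs we know are those in \cite{G}, and we assume no result from that paper. Its further theorems on the complexity of the two reducibilities are not treated here.

For theorem \ref{thm:ed} we keep Gerdes's central idea. If a finite part of $f$ is hidden, almost all of $X$ can still be computed, and the pigeonhole principle sets the infinitely many choices for the hidden part against the finitely many choices for an initial segment of $X$. In \cite[\S4]{G} this idea is used to defeat one functional at a time. That requires a forcing with density bounds, a second forcing whose conditions commit to containing infinite sets, and lemmas on transferring conditions and on the complexity of the forcing relation. We instead write down a single description of $X$ that defeats every functional. The pigeonhole principle is then applied to actual finite variants of $f$, so there are no conditions to maintain. The same argument shows that $f$ does not have the generic degree or the dense degree of a set (corollary \ref{cor:other}). These are the other cases of the question in \cite{AHJ}, and to our knowledge they have not been settled before.

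For theorem \ref{thm:coarse} we keep the plan of \cite[\S5]{G}. We cut $f$ into dyadic blocks, encode each block by an eventually zero sequence that preserves Hamming distance up to a constant, and decode by a truncated search for the nearest codeword. Splitting the disagreements at their median is also Gerdes's idea. The difference is that the entries of our code are numbers rather than binary strings. This removes his borrowing maps. A number can be stored as the density of a set on one dyadic interval, so it also removes the repetition code, the majority vote, the buffer intervals and the estimates that go with them. The form of our code was suggested by Aharoni's theorem \cite{A} that separable metric spaces have bi-Lipschitz embeddings into $c_0$. Its proofs (see \cite{KL}) use coordinates that are small near a given finite set.

\section{Definitions}

\subsection{Notation}

Sets are identified with their characteristic functions, and $|S|$ is the cardinality of $S$. For functions with a common domain, $f\sd g=\{x: f(x)\neq g(x)\}$. We write $\Phi_e(g)$ for the partial function computed by the $e$-th Turing functional with oracle $g$, and $\Phi_e(g;x)$ for its value at $x$. We say that $g$ \emph{computes} a partial function if that function is $\Phi_e(g)$ for some $e$. The Turing jump of $g$ is $g'$.

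A function \emph{meets} $V\subseteq\omega^{<\omega}$ if it has an initial segment in $V$. Let $V^\perp$ be the set of strings with no extension in $V$, where a string counts as an extension of itself. A function is \emph{$3$-generic} if it meets $V$ or $V^\perp$ for every $\Sigma^0_3$ set $V$.

\subsection{Density}

The \emph{density} of $S\subseteq\omega$ is $\lim_l |S\cap[0,l)|/l$, when the limit exists. We partition $\omega$ into intervals, and measure sets on them, by
\[
I_n=[2^n-1,\,2^{n+1}-1),\qquad d_n(S)=2^{-n}|S\cap I_n|.
\]
We use the following standard fact without further mention.

\begin{lemma}
$S$ has density $0$ iff $d_n(S)\to0$.
\end{lemma}

\begin{proof}
For $l=2^{n+1}-1$ we have $d_n(S)\leq 2|S\cap[0,l)|/l$. Conversely, if $l-1\in I_n$ then $|S\cap[0,l)|/l\leq\sum_{j\leq n}2^{j-n}d_j(S)$, and this sum tends to $0$ when $d_j(S)$ does.
\end{proof}

We also partition $\omega$ into the columns used in \cite{JS}, shifted by one:
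\[
R_k=\{x : x+1\text{ is an odd multiple of }2^k\}.
\]
Note that $d_n(R_k)=2^{-k-1}$ for $n>k$. A \emph{mask} is a set whose intersection with each column is finite. Every mask $S$ has density $0$. Indeed, for each $k$ and all large $n$ the set $S\cap I_n$ misses $R_0,\dots,R_{k-1}$, so $d_n(S)\leq2^{-k}$.

\subsection{Descriptions And Reducibilities}

We follow \cite{AHJ}.

\begin{definition}
A \emph{dense description} of $f\in\baire$ is a partial function that is defined and equal to $f$ on a set of density $1$. It is a \emph{coarse description} if it is total, and a \emph{generic description} if it agrees with $f$ wherever it is defined. An \emph{effective dense description} of $f$ is a function of the form
\[
f^{\Box S}(x)=\begin{cases}\Box&\text{if }x\in S,\\ f(x)&\text{otherwise,}\end{cases}
\]
where $S$ has density $0$ and $\Box$ is a new symbol.
\end{definition}

An effective dense description computes a generic description, by diverging where it has the value $\Box$.

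\begin{definition}
We write $g\leq_{uc}f$ if some Turing functional maps every coarse description of $f$ to a coarse description of $g$, and we say that this functional \emph{witnesses} the reduction. We write $g\leq_{ned}f$ if every effective dense description of $f$ computes an effective dense description of $g$, and $f\equiv_{ned}g$ if this holds in both directions.
\end{definition}

A coarse description of a set may be assumed to be a set, by reading every nonzero value as $1$.

\section{Generic Functions Are Not Equivalent To Sets}\label{sec:ed}

\begin{theorem}[Gerdes]\label{thm:ed}
No $3$-generic $f\in\baire$ satisfies $f\equiv_{ned}X$ for a set $X$.
\end{theorem}

Suppose that $X\leq_{ned}f$. We first find procedures that compute almost all of $X$ from $f$ while ignoring longer and longer parts of one column. We splice them into a single description $D(f)$ of $X$. When $f$ is varied on a fixed finite subset of that column, only finitely many descriptions result, and they cannot recover all of the infinitely many variants. Genericity transfers this failure from the variants to $f$ itself.

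\subsection{Ignoring Part Of A Column}

\begin{definition}\label{def:blind}
A \emph{blind family} for a set $X$ over $f$ consists of a number $k$ and $\{0,1\}$-valued partial functions $P_i(g)$, computed uniformly from $i\in\omega$ and the oracle $g\in\baire$, such that for all $i$
\begin{enumerate}
\item\label{blind:desc} $P_i(f)$ is a generic description of $X$, and
\item\label{blind:ignore} $P_i(g)=P_i(f)$ whenever $f\sd g\subseteq R_k\cap[0,i)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blind}
If every effective dense description of $f$ computes a generic description of the set $X$, then there is a blind family for $X$ over $f$.
\end{lemma}

\begin{proof}
Identify a mask $S$ with the sequence of finite sets $(S\cap R_k)_{k\in\omega}$. The space of masks is then a product of countable discrete spaces, homeomorphic to $\baire$. Membership of a given number in $S$ depends on one coordinate, so each statement $\Phi_e(f^{\Box S};y)\conv=v$ defines an open set of masks.

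Let $G_e$ be the set of masks $S$ such that $\Phi_e(f^{\Box S})$ is a generic description of $X$. These sets cover the space. By the Baire category theorem, some $G_e$ is dense in a nonempty basic open set
\[
N=\{S: S\cap(R_0\cup\dots\cup R_{k-1})=B\},
\]
where $B$ is finite. As $N$ leaves the column $R_k$ unrestricted, each set
\[
N_i=\{S\in N: S\supseteq R_k\cap[0,i)\}
\]
is open and nonempty. To compute $P_i(g;y)$, dovetail the computations $\Phi_e(g^{\Box S};y)$ for all \emph{finite} $S\in N_i$, and return the first output found in $\{0,1\}$. This never consults $g$ on $R_k\cap[0,i)$, which gives part (\ref{blind:ignore}) of the definition.

If $P_i(f;y)=v$ then $\{S\in N:\Phi_e(f^{\Box S};y)\conv=v\}$ is open and nonempty. It therefore contains a member of $G_e$, so $v=X(y)$. Finally, fix $S\in G_e\cap N_i$. If $\Phi_e(f^{\Box S};y)$ converges then, for large $u$, the finite set $S\cap[0,u)$ lies in $N_i$ and gives the same computation. So $\dom P_i(f)$ contains $\dom\Phi_e(f^{\Box S})$, which has density $1$.
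\end{proof}

\subsection{Splicing The Descriptions}

\begin{lemma}\label{lem:splice}
Let $k,(P_i)$ be a blind family for $X$ over $f$. There are total functions $D(g)\colon\omega\to\{0,1,\Box\}$, computable uniformly from $g'$ for all $g\in\baire$, such that
\begin{enumerate}
\item\label{splice:desc} $D(f)$ is an effective dense description of $X$, and
\item\label{splice:finite} for each finite $F\subseteq R_k$, the set $\{D(g): f\sd g\subseteq F\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i(g,n)$ be the greatest $i\leq n$ such that
\begin{equation}\label{eq:good}
d_n(\omega\setminus\dom P_i(g))\leq 2^{-i}.
\end{equation}
It exists because $i=0$ always qualifies. On $I_n$, let $D(g)$ copy $P_{i(g,n)}(g)$, with the value $\Box$ where that function diverges. The sets $\dom P_i(g)$ are uniformly r.e.\ in $g$, so $g'$ computes $D(g)$ uniformly.

For $g=f$ and any fixed $i$, inequality \eqref{eq:good} holds for all large $n$. Hence $i(f,n)\to\infty$. On $I_n$ the function $D(f)$ is $\Box$ at a fraction at most $2^{-i(f,n)}$ of the points, and agrees with $X$ at the rest. This proves (\ref{splice:desc}).

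For (\ref{splice:finite}), choose $j$ with $F\subseteq[0,j)$, and then $m$ such that $i(f,n)\geq j$ for all $n\geq m$. If $f\sd g\subseteq F$ then $P_i(g)=P_i(f)$ for every $i\geq j$. So for $n\geq m$ we have $i(g,n)=i(f,n)$, and $D(g)$ agrees with $D(f)$ on $I_n$. Thus $D(g)$ is determined by its restriction to $I_0\cup\dots\cup I_{m-1}$. As $m$ does not depend on $g$ and the values lie in $\{0,1,\Box\}$, there are only finitely many such restrictions.
\end{proof}

\subsection{Verification}

Genericity enters only through the next lemma. It is a form of the classical fact that forcing equals truth (see \cite{J}), and we include a proof.

\begin{lemma}\label{lem:persist}
Suppose $f$ is $3$-generic and satisfies the $\Pi^0_3$ formula $\varphi$. Then $f$ has an initial segment $\tau$ such that $\varphi(g)$ holds for every $g$ extending $\tau$ with $f\sd g$ finite.
\end{lemma}

\begin{proof}
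If a $\Sigma^0_3$ set $V$ is closed under extension, then a $3$-generic function meets exactly one of $V$ and $V^\perp$. Write $\varphi(g)$ as $\forall a\,\exists b\,(g\text{ does not meet }V_{a,b})$, where the sets $V_{a,b}$ are uniformly r.e.\ and closed under extension. The sets $U_a=\bigcup_bV_{a,b}^\perp$ are uniformly $\Sigma^0_2$, the set $W=\bigcup_aU_a^\perp$ is $\Sigma^0_3$, and all of them are closed under extension. So for $3$-generic $g$,
\[
\varphi(g)\iff g\text{ meets every }U_a\iff g\text{ does not meet }W\iff g\text{ meets }W^\perp.
\]
Let $\tau$ be an initial segment of $f$ in $W^\perp$. It remains to see that $g$ is $3$-generic when $f\sd g$ is finite. This holds because exchanging the values $f(x)$ and $g(x)$ at each coordinate $x\in f\sd g$ is a computable automorphism of the tree $\omega^{<\omega}$ that carries $f$ to $g$.
\end{proof}

\begin{proposition}\label{prop:main}
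If $f$ is $3$-generic and there is a blind family for $X$ over $f$, then some effective dense description of $X$ computes no dense description of $f$.
\end{proposition}

\begin{proof}
Take $D$ from lemma \ref{lem:splice}, and suppose that $\Phi_e(D(f))$ is a dense description of $f$. Put $F_n=R_k\cap I_n$. Since $d_n(R_k)=2^{-k-1}$ for $n>k$, a dense description of $f$ is correct at some point of $F_n$ for all large $n$. So there is an $n_0$ such that $f$ satisfies
\[
\varphi(g):\qquad \forall n\geq n_0\ \exists x\in F_n\ \bigl(\Phi_e(D(g);x)\conv=g(x)\bigr).
\]
The part following $\forall n\geq n_0$ is uniformly $\Sigma^0_1$ in $g'$, and hence uniformly $\Sigma^0_2$ in $g$. Thus $\varphi$ is $\Pi^0_3$.

Take $\tau$ from lemma \ref{lem:persist}, and fix $n\geq n_0$ with $I_n$ disjoint from $\dom\tau$. For $v\in\omega$, let $g_v$ equal $v$ on $F_n$ and agree with $f$ elsewhere. Each $g_v$ satisfies $\varphi$, so every $v\in\omega$ belongs to
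\[
\{\Phi_e(D(g_w);x): w\in\omega,\ x\in F_n,\ \Phi_e(D(g_w);x)\conv\}.
\]
But this set is finite, by part (\ref{splice:finite}) of lemma \ref{lem:splice}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ed}]
If $X\leq_{ned}f$, then lemma \ref{lem:blind} gives a blind family for $X$ over $f$. The description given by proposition \ref{prop:main} then shows that $f\nleq_{ned}X$.
\end{proof}

\subsection{Generic And Dense Degrees}

This subsection is not needed for either theorem. In \cite{AHJ}, $g\leq_{ng}f$ means that for every generic description of $f$, some generic description of $g$ is enumeration reducible to it. Here partial functions are identified with their graphs. The relation $g\leq_{nd}f$ is defined in the same way from dense descriptions. The uniform versions of these reducibilities imply the non-uniform ones, so the corollary covers them too.

\begin{corollary}\label{cor:other}
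If $f$ is $3$-generic and $X$ is a set, then $f\not\equiv_{ng}X$ and $f\not\equiv_{nd}X$.
\end{corollary}

\begin{proof}
Write $g_S$ for the restriction of $g$ to $\omega\setminus S$. Any partial function enumeration reducible to $g_S$ is computed by $g^{\Box S}$. So if $X\leq_{ng}f$ then lemma \ref{lem:blind} applies, and proposition \ref{prop:main} gives $f\nleq_{ng}X$.

Now suppose $X\leq_{nd}f$. The category argument of lemma \ref{lem:blind} yields $k,B,N,N_i$ as there, and an enumeration operator $\Psi$, such that the set $G$ of masks $S$ for which $\Psi(f_S)$ is a dense description of $X$ is dense in $N$. Let $h=\Psi(f_B)$. Any two elements of $h$ are enumerated from a finite part of $f_B$. The masks in $N$ that miss the domain of this part form a nonempty open set, so one of them is in $G$. Hence $h$ is single valued.

Put $B_i=B\cup(R_k\cap[0,i))$, and let $P_i(g;y)$ be the first $v\in\{0,1\}$ for which $(y,v)$ appears in $\Psi(g_{B_i})$. For $S\in G\cap N_i$ we have $\Psi(f_S)\subseteq\Psi(f_{B_i})\subseteq h$. It follows that $Y=h^{-1}(1)$ agrees with $X$ on a set of density $1$, and that $k,(P_i)$ is a blind family for $Y$ over $f$. By proposition \ref{prop:main}, there is a set $T$ of density $0$ such that $Y^{\Box T}$ computes no dense description of $f$. Then $Y_T$ is a dense description of $X$ that shows $f\nleq_{nd}X$.
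\end{proof}

\section{Every Function Is Coarsely Equivalent To A Set}\label{sec:coarse}

\begin{theorem}[Gerdes]\label{thm:coarse}
There are computable functionals $\Gamma\colon\baire\to\cantor$ and $\widehat\Gamma\colon\cantor\to\baire$ such that, for every $f\in\baire$, we have $\widehat\Gamma(\Gamma(f))=f$, the functional $\Gamma$ witnesses $\Gamma(f)\leq_{uc}f$, and $\widehat\Gamma$ witnesses $f\leq_{uc}\Gamma(f)$.
\end{theorem}

We represent each block $f\restr I_n$ by infinitely many counts between $0$ and $2^n$. Changing a few entries of the block must change each count only a little. Almost all the counts must be $0$, so that damage to a single block has only a finite effect. Finally, approximate counts must determine the block approximately.

\subsection{Encoding By Counting}

Fix a nonempty finite set $I\subseteq\omega$.

\begin{definition}
A \emph{test} on $I$ is either a number $m\in\omega$ or a nonempty partial function $\tau$ from $I$ to $\omega$. We write $\max\tau$ for the largest value of $\tau$. The \emph{counts} of $\sigma\in\omega^I$ are
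\begin{align*}
c_m(\sigma)&=|\{x\in I:\sigma(x)\geq m\}|,\\
c_\tau(\sigma)&=\min\bigl(\,|\{x\in\dom\tau:\sigma(x)=\tau(x)\}|,\ c_{\max\tau}(\sigma)\,\bigr).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:code}
Let $\sigma,\rho\in\omega^I$.
\begin{enumerate}
\item\label{code:lip} $|c_t(\rho)-c_t(\sigma)|\leq|\rho\sd\sigma|$ for every test $t$.
\item\label{code:fin} $c_t(\sigma)=0$ for all but finitely many tests $t$.
\item\label{code:sep} If $\rho\neq\sigma$, there is a test $\tau\subseteq\rho$ with $c_\tau(\sigma)=0$ and $c_\tau(\rho)\geq\frac12|\rho\sd\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one entry changes each cardinality in the definition by at most $1$, which gives (\ref{code:lip}). A count of $\sigma$ vanishes once $m$ or $\max\tau$ exceeds $\max\sigma$, which gives (\ref{code:fin}).

For (\ref{code:sep}), list $\rho\sd\sigma$ as $x_1,\dots,x_r$ with $\rho(x_1)\leq\dots\leq\rho(x_r)$. Let $j=\lceil r/2\rceil$ and $\tau=\rho\restr\{x_1,\dots,x_j\}$. Then $\sigma$ agrees with $\tau$ nowhere, so $c_\tau(\sigma)=0$. On the other hand $\rho$ agrees with $\tau$ at $x_1,\dots,x_j$ and is at least $\max\tau$ at $x_j,\dots,x_r$. So $c_\tau(\rho)\geq\min(j,r-j+1)\geq r/2$.
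\end{proof}

\subsection{Decoding Approximate Counts}

\begin{definition}
Let $y$ assign a number $y_t\in\omega$ to each test $t$ on $I$. To compute $\dec(y)$, search for the least $m\in\omega$ with $y_m=0$. Then output the lexicographically first $\rho\in\{0,\dots,m\}^I$ that minimizes
\[
\err(\rho)=\max\{\,|c_\tau(\rho)-y_\tau| : \max\tau\leq m\,\}.
\]
\end{definition}

Once $m$ is found, only finitely many $\rho$ and $\tau$ are involved. So $\dec$ is partial computable, uniformly in $I$ and the oracle $y$, and it converges whenever some $y_m$ is $0$.

\begin{lemma}\label{lem:decode}
Let $\sigma\in\omega^I$. If $\dec(y)$ converges and $|y_t-c_t(\sigma)|\leq E$ for all tests $t$, then $|\dec(y)\sd\sigma|\leq6E$.
\end{lemma}

\begin{proof}
Let $m$ be the number found by the search, let $\rho=\dec(y)$, and put $\sigma^*(x)=\min(\sigma(x),m)$. As $y_m=0$, we have $|\sigma^*\sd\sigma|\leq c_m(\sigma)\leq E$. By the choice of $\rho$ and lemma \ref{lem:code}(\ref{code:lip}), $\err(\rho)\leq\err(\sigma^*)\leq2E$. If $\rho\neq\sigma$, take $\tau\subseteq\rho$ from lemma \ref{lem:code}(\ref{code:sep}). Then $\max\tau\leq m$, so
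\[
\tfrac12|\rho\sd\sigma|\leq c_\tau(\rho)\leq y_\tau+2E\leq c_\tau(\sigma)+3E=3E.\qedhere
\]
\end{proof}

\subsection{Defining The Functionals}

List the tests on $I_n$ without repetition, uniformly in $n$. Cantor's pairing function then gives a computable bijection $(n,t)\mapsto\langle n,t\rangle$ from $\{(n,t): t\text{ is a test on }I_n\}$ onto $\omega$, with $\langle n,t\rangle\geq n$.

\begin{definition}
For $i=\langle n,t\rangle$, let $\Gamma(f)\cap I_i$ consist of the first $2^{i-n}c_t(f\restr I_n)$ elements of $I_i$. Thus
\begin{equation}\label{eq:store}
2^n\,d_{\langle n,t\rangle}(\Gamma(f))=c_t(f\restr I_n).
\end{equation}
For a set $Y$, let $y^n_t$ be the integer nearest to $2^nd_{\langle n,t\rangle}(Y)$, with ties rounded up, and let $\widehat\Gamma(Y)\restr I_n=\dec(y^n)$.
\end{definition}

Both functionals are computable, and $\Gamma$ is total.

\subsection{Verification}

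\begin{proof}[Proof of theorem \ref{thm:coarse}]
Let $g$ be a coarse description of $f$. For $i=\langle n,t\rangle$, the sets $\Gamma(f)$ and $\Gamma(g)$ meet $I_i$ in initial segments of that interval. So lemma \ref{lem:code}(\ref{code:lip}) gives
\[
d_i(\Gamma(f)\sd\Gamma(g))=2^{-n}|c_t(f\restr I_n)-c_t(g\restr I_n)|\leq d_n(f\sd g).
\]
Given $\varepsilon>0$, the right side exceeds $\varepsilon$ for only finitely many $n$. For each such $n$, the middle term is nonzero for only finitely many $t$, by lemma \ref{lem:code}(\ref{code:fin}). So the left side exceeds $\varepsilon$ for only finitely many $i$. Hence $\Gamma(g)$ is a coarse description of $\Gamma(f)$.

Now let $Y$ be a coarse description of $\Gamma(f)$, so that $\delta_i=d_i(Y\sd\Gamma(f))$ tends to $0$. Rounding a real number to the nearest integer at most doubles its distance from any given integer. So \eqref{eq:store} gives
\[
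|y^n_t-c_t(f\restr I_n)|\leq2^{n+1}\delta_{\langle n,t\rangle}.
\]
Fix $n$. For all but finitely many $t$, the right side is less than $1$ and $c_t(f\restr I_n)=0$, so $y^n_t=0$. Therefore $\dec(y^n)$ converges, and $\widehat\Gamma(Y)$ is total. Lemma \ref{lem:decode}, with $E=2^{n+1}\sup_{i\geq n}\delta_i$, yields
\[
d_n(\widehat\Gamma(Y)\sd f)\leq12\sup_{i\geq n}\delta_i.
\]
The right side tends to $0$, so $\widehat\Gamma(Y)$ is a coarse description of $f$. When $Y=\Gamma(f)$ every $\delta_i$ is $0$, and the same inequality gives $\widehat\Gamma(\Gamma(f))=f$.
\end{proof}

\section{Future Directions}

Our proof of theorem \ref{thm:ed} uses $3$-genericity because $D(g)$ is computed from $g'$, which makes $\varphi$ a $\Pi^0_3$ formula. We do not know whether this much genericity is needed.

\begin{question}
Can a $2$-generic function, or a $1$-generic function, have the non-uniform effective dense degree of a set?
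\end{question}

Lemmas \ref{lem:blind} and \ref{lem:splice} hold for every $f$, generic or not. They may therefore help with the problem, raised in \cite[\S7]{G}, of characterizing the functions that have the effective dense degree of a set.

\end{document}
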